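\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathcal{S}_X}
\newcommand{\T}{\mathcal{T}_X}
\newcommand{\HH}{\mathcal{H}_X}
\newcommand{\Inj}{\mathcal{I}\mathit{nj}_X}
\newcommand{\Surj}{\mathcal{S}\mathit{urj}_X}
\newcommand{\DBL}{\mathcal{DBL}_X}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Diameters of transformation monoids]{The diameters of transformation monoids containing the symmetric group}
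\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the universal left or right congruence of a monoid is finitely generated, then the left or right diameter measures the length of the derivations needed to relate two elements. We find all values of these parameters for monoids lying between the symmetric group and the full transformation monoid on an infinite set $X$.

The universal right congruence of such a monoid is finitely generated precisely when the image of some element omits $|X|$ points, and the possible right diameters are $1,2,3,4$. The possible left diameters depend on $|X|$. They are $1,2,4,\infty$ if $|X|$ has uncountable cofinality, and $1,2,4,5,\infty$ if $|X|$ is uncountable of countable cofinality. If $X$ is countable, they are $\infty$ and all positive integers other than $3$. For uncountable $X$ we also characterise finite generation of the universal left congruence. These results extend theorems of East, Gould, Miller, Quinn-Gregson and Ru\v{s}kuc, and we answer their two open problems in the negative.
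\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a pair of invariants of a monoid $S$: its right diameter $D_r(S)$ and its left diameter $D_l(S)$. The first is defined when the universal right congruence $\omega_S^r$ is finitely generated. Roughly speaking, it is the least $n$ for which some finite generating set relates any two elements of $S$ in at most $n$ steps, and it is $\infty$ if there is no such $n$. The second is defined in the same way from the universal left congruence $\omega_S^l$.

Monoids of finite diameter, also called pseudo-finite monoids, arose in the work of White on Banach algebras \cite{White}. Finite generation of $\omega_S^l$ is equivalent to the homological property left-$FP_1$, and was investigated by Dandan, Gould, Quinn-Gregson and Zenab \cite{Dandan}. The diameter itself was defined in \cite{GMQR}. In this language, Gallagher and Ru\v{s}kuc \cite{GR} had shown that both diameters of the full transformation monoid $\T$ on an infinite set $X$ are equal to $1$.

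The closest earlier work is that of East, Gould, Miller, Quinn-Gregson and Ru\v{s}kuc \cite{E}, who computed the diameters of many semigroups of transformations. Two of their principal theorems concern monoids $S$ containing the symmetric group $\Sym$. If $S$ lies in the monoid $\Inj$ of injections, then $\omega_S^r$ is finitely generated exactly when $S$ contains the Baer-Levi semigroup, and then $D_r(S)=4$ \cite[Theorem 3.17]{E}. If $S$ lies in the monoid $\Surj$ of surjections and contains the dual Baer-Levi semigroup $\DBL$, then $D_l(S)=4$ \cite[Theorem 4.17]{E}. They asked whether, for $\Sym\le S\le\Surj$, finite generation of $\omega_S^l$, the equality $D_l(S)=4$ and the inclusion $\DBL\subseteq S$ are equivalent \cite[Open Problem 4.19]{E}. They also noted that they knew no natural transformation semigroup of finite diameter exceeding $4$. Endomorphism monoids of chains were later shown to have both diameters at most $3$ \cite{chains}.

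Our aim is to treat all monoids $S$ with $\Sym\le S\le\T$, of which there are at least $2^{2^{\aleph_0}}$ \cite{Pinsker}. For these monoids we prove the following.
\begin{itemize}
\item The congruence $\omega_S^r$ is finitely generated if and only if $|X\sm\im\alpha|=|X|$ for some $\alpha\in S$. The set of right diameters that occur is $\{1,2,3,4\}$ (Theorem \ref{thm:right}).
\item The set of left diameters that occur is
\[
\begin{cases}
\{1,2,4,\infty\}&\text{if }\cf|X|>\aleph_0,\\
\{1,2,4,5,\infty\}&\text{if }\cf|X|=\aleph_0<|X|,\\
\{1,2,4,5,6,7,\dots\}\cup\{\infty\}&\text{if }|X|=\aleph_0.
\end{cases}
\]
Each of these values, other than $1$ and $2$, is attained by a submonoid of $\Surj$ disjoint from $\DBL$ (Theorem \ref{thm:main}).
\item For uncountable $X$, finite generation of $\omega_S^l$ reduces to a condition on the largest commutative quotient of $S$ (Theorem \ref{thm:fg}). If $\cf|X|>\aleph_0$, then finiteness of $D_l(S)$ is decided by an explicit condition on the sizes of fibres (Theorem \ref{thm:four}).
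\end{itemize}
In particular, no two of the three conditions in the above problem are equivalent, whatever the cardinality of $X$. The other problem posed in \cite{E} is answered in Remark \ref{rem:op}.

Section \ref{sec:prelim} fixes notation and tabulates the results. Section \ref{sec:right} deals with the right diameter. The restrictions on the left diameter are proved in Section \ref{sec:left}, and Section \ref{sec:surj} constructs monoids realising all the remaining values.

\section{Notation and Summary of Results}\label{sec:prelim}

We work in ZFC, and write $\N=\{1,2,\dots\}$. Results of \cite{E} are numbered as in the arXiv version.

\subsection{Diameter of monoids}

Let $S$ be a monoid, and $U$ a finite subset containing the identity. Two elements are \emph{right $U$-neighbours} if they have the form $u\gamma$ and $v\gamma$, with $u,v\in U$ and $\gamma\in S$. This defines a graph on $S$ with a loop at each vertex. Its components are the classes of the right congruence generated by $U\times U$, and we write $d_U^r$ for its distance function. Thus $\omega_S^r$ is finitely generated precisely when this graph is connected for some $U$. In that case $D_r(S)$ is the least diameter, possibly $\infty$, of such a graph. This agrees with the definition in \cite{E}, by \cite[Lemma 2.3]{E}.

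\emph{Left $U$-neighbours} have the form $\gamma u$ and $\gamma v$, and give rise to $d_U^l$ and $D_l(S)$. An assertion such as $D_l(S)\le n$ or $D_l(S)<\infty$ includes the assertion that $\omega_S^l$ is finitely generated.

\subsection{Monoids of transformations}

From now on $X$ is a set of infinite cardinality $\kappa$, and $S$ is a monoid with $\Sym\le S\le\T$. Maps act on the right. A set is \emph{large} if it has cardinality $\kappa$, and \emph{small} if it has smaller cardinality. A subset of $X$ is \emph{colarge} if its complement is large. A \emph{moiety} of a large set $Y$ is a large subset with large complement in $Y$; by default $Y=X$. The phrases \emph{almost all} and \emph{almost everywhere} (a.e.) allow a small set of exceptions.

The \emph{defect} of $\theta\in\T$ is $|X\sm\im\theta|$. The sets $x\theta^{-1}$ are the \emph{fibres} of $\theta$, and we put $f_\theta(x)=|x\theta^{-1}|$. Then
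\begin{equation}\label{eq:fibre}
f_{\theta\phi}(x)=\sum_{y\in x\phi^{-1}}f_\theta(y),
\end{equation}
and $f_\theta=f_\phi$ implies $\phi\in\Sym\theta$. As in \cite{EMP}, we write $k(\theta,\nu)$ for the number of $x$ with $f_\theta(x)\ge\nu$. The semigroup $\DBL$ consists of the maps all of whose fibres are large. The monoid $\HH$ consists of the maps taking large sets to large sets. The constant map with value $x$ is $c_x$.

We fix a partition of $X$ into moieties $A_1,A_2,A_3,A_4$, and bijections $e_i:X\to A_i$. Two elementary facts will often be used without comment. First, a bijection between colarge subsets of $X$ extends to a permutation. Secondly, the members of a family of at most $\kappa$ large sets have pairwise disjoint large subsets: list each member $\kappa$ times in a sequence of length $\kappa$, and choose a new point at each step.

\begin{lem}\label{lem:basic}
\begin{enumerate}
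\item If $S\not\subseteq\HH$, then some element of $S$ has a large fibre.
\item If $S\not\subseteq\HH$ and some element of $S$ has defect $\kappa$, then $S$ contains all constant maps. This applies, in particular, if some element of $S$ has small image.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\alpha\in S$ map a large set $Y$ onto a small set $Z$. Some fibre of $\alpha$ has size at least $|Z|$, as otherwise $|Y|\le|Z|^2<\kappa$. If $\pi\in\Sym$ maps $Z$ into this fibre, then $\alpha\pi\alpha$ is constant on $Y$.

(2) Let $\beta\in S$ have defect $\kappa$, let $\alpha\in S$ have a large fibre, and let $\pi\in\Sym$ map $\im\beta$ into a moiety of this fibre. Then $\beta\pi\alpha\Sym$ is the set of all constant maps.
\end{proof}

\subsection{Summary of results}

Table \ref{table} shows what is proved below. By Lemma \ref{lem:basic}, every $S$ belongs to exactly one row. The entries `not f.g.' in the last column are due to \cite[Theorem 4.4]{E}, and the one in the first row for $D_r$ is due to \cite[Theorem 3.3]{E}.

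\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
Monoid $S$ & $D_r(S)$ & $D_l(S)$\\
\hline\hline
$S\subseteq\HH$, no element of defect $\kappa$ & not f.g. & not f.g.\\
$S\subseteq\HH$, some element of defect $\kappa$ & $\le4$ & not f.g.\\
$S=\T$ & $1$ & $1$\\
$S\ne\T$ contains a constant map & $\le3$ & $2$\\
\hline
$S\not\subseteq\HH$, no element of defect $\kappa$, and: & &\\
\qquad $\cf\kappa>\aleph_0$ & not f.g. & $4$, $\infty$ or not f.g.\\
\qquad $\cf\kappa=\aleph_0<\kappa$ & not f.g. & $4$, $5$, $\infty$ or not f.g.\\
\qquad $\kappa=\aleph_0$ & not f.g. & $4,5,6,\dots$, $\infty$ or not f.g.\\
\hline
\end{tabular}
\vspace{0.5em}
\caption{Diameters of monoids between $\Sym$ and $\T$. `Not f.g.' refers to the relevant universal congruence.}\label{table}
\end{table}

\section{Transformation Monoids: Right Diameter}\label{sec:right}

We first find the monoids for which $\omega_S^r$ is not finitely generated, and then bound the right diameter of all the others. For monoids containing $\Sym$, the next result removes the hypothesis $S\subseteq\HH$ from \cite[Theorem 3.3]{E}.

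\begin{prop}\label{prop:rnotfg}
If no element of $S$ has defect $\kappa$, then $\omega_S^r$ is not finitely generated.
\end{prop}

\begin{proof}
Let $U\subseteq S$ be finite. For $u\in U$ choose $u'\in\T$ with $yu'u=y$ for all $y\in\im u$. Let $W$ be the countable submonoid of $\T$ generated by the maps $vu'$ ($u,v\in U$). We claim that for each $\psi$ in the component of $1_X$ there are $w\in W$ and a small set $Z$ such that
\[
x\psi\notin Z\ \Rightarrow\ x\psi=xw\qquad(x\in X).
\]
This is clear for $1_X$. Suppose that $w$ and $Z$ serve for $\psi=u\gamma$, and let $Z'=Z\cup(X\sm\im u)\gamma$, a small set. If $xv\gamma\notin Z'$, then $xv\in\im u$, so that $xv\gamma=(xvu')\psi=xvu'w$. Hence $vu'w$ and $Z'$ serve for $v\gamma$, and the claim follows.

Thus every permutation in the component of $1_X$ agrees a.e.\ with a member of $W$. Partition $X$ into large sets $X_w$ ($w\in W$), and each $X_w$ into pairs. On each such pair, either the identity or the transposition differs from $w$. These choices define a permutation that agrees a.e.\ with no member of $W$.
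\end{proof}

The upper bound uses maps with disjoint images, as in \cite{GR,E}. The following lemma supplies the multipliers that are needed.

\begin{lem}\label{lem:extend}
Let $\theta\in S$ have large image, and let $Z\subseteq X$ be large. Then there are $i\in\{1,2\}$ and a large set $Z'\subseteq Z$ such that, for every injection $b:A_3\to Z'$, some $\gamma\in S$ agrees with $\theta$ on $A_i$ and with $b$ on $A_3$.
\end{lem}

\begin{proof}
Let $Y=\im\theta$. Suppose first that $Y\cap Z$ is large. Choose a set $T$ that $\theta$ maps bijectively onto $Y\cap Z$, and $i\in\{1,2\}$ with $T\sm A_i$ large. Let $T'$ be a moiety of $T\sm A_i$, and put $Z'=T'\theta$. Given $b$, there is a permutation $\tau$ that fixes $A_i$ pointwise and agrees with $b(\theta|_{T'})^{-1}$ on $A_3$. Take $\gamma=\tau\theta$.

Otherwise $Z\sm Y$ is large. Let $Z'$ be a moiety of it, and let $i=1$. Well-order $Y$ so that $f_\theta$ is weakly increasing. Then $Y$ splits into intervals of order type $\omega$ and a finite final segment. Define $j:Y\to Y$ by sending the $n$th point of each of these intervals to its $2n$th point, and fixing the final segment. Then $j$ is injective, $Y\sm Yj$ is large, and $f_\theta(yj)\ge f_\theta(y)$ for all $y\in Y$.

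Let $Y'$ be a moiety of $Y\sm Yj$. The sets $Yj\cup Y'$ and $Y\cup Z'$ are colarge, so some $\pi\in\Sym$ extends $j^{-1}$ and maps $Y'$ onto $Z'$. Now $f_{\theta\pi}\ge f_\theta$ on $Y$, and $f_{\theta\pi}\ge1$ on $Z'$. Hence, given $b$, there is an injection $\tau:A_1\cup A_3\to(Yj\cup Y')\theta^{-1}$ such that $\tau\theta\pi$ agrees with $\theta$ on $A_1$ and with $b$ on $A_3$. Its domain and image are colarge. Extend $\tau$ to a permutation, and take $\gamma=\tau\theta\pi$.
\end{proof}

\begin{thm}\label{thm:right}
For a monoid $S$ with $\Sym\le S\le\T$, the following are equivalent:
\begin{enumerate}
\item $\omega_S^r$ is finitely generated;
\item some element of $S$ has defect $\kappa$;
\item $D_r(S)\le4$.
\end{enumerate}
Moreover, each of $1,2,3,4$ is the right diameter of such a monoid.
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) is Proposition \ref{prop:rnotfg}.

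(2)$\Rightarrow$(3). If $S$ contains the constant maps, we argue as in \cite{chains}, with $U=\{1_X,c_x,c_y\}$ and $x\ne y$. Each $\theta$ is a neighbour of the constant map $c_x\theta$, and any two constant maps are neighbours. So $D_r(S)\le3$.

Otherwise all elements of $S$ have large image, by Lemma \ref{lem:basic}. Let $\alpha\in S$ have defect $\kappa$, so that $\alpha e_i\in\alpha\Sym\subseteq S$, and let $U=\{1_X,\alpha e_1,\alpha e_2,\alpha e_3\}$. Given $\theta,\phi\in S$, apply Lemma \ref{lem:extend} to $\theta$ and $X$, obtaining $i$ and $Z'$. Then apply it to $\phi$ and $Z'$, obtaining $i'$ and $Z''$. A single injection $A_3\to Z''$ yields $\gamma,\gamma'\in S$ for which
\[
\theta,\quad \alpha e_i\theta=\alpha e_i\gamma,\quad \alpha e_3\gamma=\alpha e_3\gamma',\quad \alpha e_{i'}\gamma'=\alpha e_{i'}\phi,\quad\phi
\]
is a path of length $4$.

For the last statement, recall that $D_r(\T)=1$ and $D_r(\Inj)=4$ \cite{GR,E}.

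Let $S$ consist of the finite-to-one maps and the maps with finite image, and fix $a\in A_2$. For $\theta\in S$, take the map $\gamma$ with $e_i\gamma=\theta$ for all $i$, and redefine $a\gamma=a$. Then $\gamma\in S$ and $(e_1\gamma,c_a\gamma)=(\theta,c_a)$, so $D_r(S)\le2$. If $(1_X,\phi)=(u\gamma,v\gamma)$ in $S$ and $\im\phi$ is finite, then $\gamma$ is finite-to-one, and so $|\im\phi|\le|\im v|<\aleph_0$. No finite $U$ serves for all such $\phi$. Thus $D_r(S)=2$.

Finally, let $S$ consist of the permutations and the constant maps, so that $D_r(S)\le3$. Given $U$, the neighbours of $\pi\in\Sym$ lie in $W\pi$, where $W=U(U\cap\Sym)^{-1}$. Fix $x\in X$, and choose $\pi$ with $xW\pi\cap xW=\emptyset$. Then $\pi$ and $1_X$ have no common neighbour. Thus $D_r(S)=3$.
\end{proof}

\section{Transformation Monoids: Left Diameter}\label{sec:left}

From here on, neighbours are left neighbours, and $d_U=d_U^l$. By \cite[Theorem 4.4]{E}, if $\Sym\le S\le\HH$ then $\omega_S^l$ is not finitely generated. In view of Lemma \ref{lem:basic}, every other $S$ either contains the constant maps or satisfies the following condition.
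\begin{equation}\tag{$\dagger$}\label{dag}
\text{No element of $S$ has defect $\kappa$, and some element of $S$ has a large fibre.}
\end{equation}
We begin by showing that this alternative separates the diameters $1$ and $2$ from the diameters $4$ and above.

\subsection{Diameters less than 4}

\begin{prop}\label{prop:small}
We have $D_l(S)=1$ if and only if $S=\T$. If $S\ne\T$ contains a constant map, then $D_l(S)=2$.
\end{prop}

\begin{proof}
If $c_x\in U$, then each $\theta$ is a neighbour of $\theta c_x=c_x$. Also $D_l(\T)=1$ \cite{GR}. It remains to show that $S=\T$ whenever some $U$ gives diameter $1$.

Consider the relations $R=\{(xu,xv):x\in X\}$, where $u,v\in U$ and $1_X\in Su$. Each permutation is a neighbour of $1_X$, and so its graph lies in one of them. Hence one of them contains $Y\times Y$ for a cofinite set $Y$. Indeed, otherwise we could pick a pair outside each $R$, with distinct first coordinates and distinct second coordinates, and extend these pairs to a permutation.

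For the corresponding $u$, the fibres over points of $Y$ are large. If $\gamma\in S$ and $\gamma u=1_X$, then $\gamma$ is injective, and $\im\gamma$ meets each fibre of $u$ exactly once. So $\im\gamma$ is a moiety. The rest of the argument is familiar from \cite{HRH} and \cite[Proposition 4.18]{E}. If $\pi\in\Sym$ maps a moiety of $Y$ onto $\im\gamma$, then $\delta=u\pi u\in\DBL$. Every element of $\T$ equals $\beta\delta$ for some injection $\beta$ of defect $\kappa$, and $\beta\in\gamma\Sym$. Thus $S=\T$.
\end{proof}

The shrinking step in the next proof is a variant of \cite[Lemma 4.12]{E}.

\begin{lem}\label{lem:rect}
For $1\le i\le n$, let $a_i,b_i\in\T$ have large images, and let $R_i\subseteq X\times X$. Then there is $\pi\in\Sym$ such that, for every $i$, the symmetric difference of $R_i$ and $R_i'=\{(xa_i,x\pi b_i):x\in X\}$ is large.
\end{lem}

\begin{proof}
Call $i$ \emph{thin} if $R_i\cap(P_i\times Q_i)$ is small for some large sets $P_i\subseteq\im a_i$ and $Q_i\subseteq\im b_i$, and \emph{thick} otherwise. For thin $i$, choose large sets $Y_i$ and $Z_i$ such that $a_i$ maps $Y_i$ injectively into $P_i$, and $b_i$ maps $Z_i$ injectively into $Q_i$. Let $Y_0=Z_0=X$. Passing to large subsets, assume that the $Y_j$ are pairwise disjoint, and likewise the $Z_j$.

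Treat the thick indices $i$ in turn. Partition $\im a_i$ into $n+2$ large parts. For each $Y_j$, at most one part $P$ makes $Y_j\sm Pa_i^{-1}$ small. So there is a part $P_i$ for which all the sets $Y_j\sm P_ia_i^{-1}$ are large, and we replace the $Y_j$ by these sets. In the same way choose a large set $Q_i\subseteq\im b_i$, and remove $Q_ib_i^{-1}$ from the $Z_j$.

Now choose $\pi\in\Sym$ that maps $Y_i$ onto $Z_i$ for every thin $i$, and maps $\bigcup_{i\text{ thick}}P_ia_i^{-1}$ into a moiety of $Z_0$. This is possible since $Y_0$ and the rest of $Z_0$ are unused. For thin $i$, the set $R_i'\cap(P_i\times Q_i)$ is large. For thick $i$ it is empty, while $R_i\cap(P_i\times Q_i)$ is large.
\end{proof}

The following result was proved for monoids of surjections in \cite[Proposition 4.16]{E}.

\begin{prop}\label{prop:lower}
If $S$ satisfies \eqref{dag} and $\omega_S^l$ is finitely generated, then $D_l(S)\ge4$.
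\end{prop}

\begin{proof}
Suppose that $\gamma u=\gamma'u=1_X$ in $S$. Since $\gamma$ is injective and $X\sm\im\gamma'$ is small, for almost all $x$ we have $x\gamma=x'\gamma'$ for some $x'$. Applying $u$ gives $x=x'$. So $\gamma=\gamma'$ a.e.

Let $U$ be given. For each $u\in U$ with $1_X\in Su$, fix $u'\in S$ with $u'u=1_X$, and let $W$ be the finite set of products $u'v$ with $v\in U$. By the above, every neighbour of a permutation $\pi$ agrees a.e.\ with a member of $\pi W$.

Suppose that $d_U(1_X,\pi)\le3$. Then there are $a,b\in W$, $u,v\in U$ and $\gamma\in S$ with $\gamma u=a$ a.e.\ and $\gamma v=\pi b$ a.e. As $X\sm\im\gamma$ is small, the relations $\{(yu,yv):y\in X\}$ and $\{(xa,x\pi b):x\in X\}$ differ by a small set. There are finitely many quadruples $(a,b,u,v)$, so Lemma \ref{lem:rect} provides a permutation $\pi$ for which this is impossible.
\end{proof}

\subsection{Profiles}

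In this subsection and the next, $S$ satisfies \eqref{dag}. We reduce the construction of paths to a calculation with fibre sizes.

A \emph{profile} is a family $p=(p_i)_{i\in I}$ of cardinals with $|I|=\kappa$ and $1\le p_i\le\kappa$, considered up to reindexing. A \emph{subprofile} is a restriction to a large subset of $I$, and $p\sqcup q$ denotes disjoint union. We say that $p$ \emph{occurs in} $\theta$ if $p$ is the restriction of $f_\theta$ to a moiety of $X$. Let $\PP$ be the set of profiles occurring in elements of $S$. It is closed under taking subprofiles.

For profiles $p=(p_i)_{i\in I}$ and $q=(q_j)_{j\in J}$, let $p*q$ be the set of all profiles
\[
\Big(\sum_{i\in I_j}p_i\Big)_{j\in J},\qquad\text{where the $I_j\subseteq I$ are pairwise disjoint and $|I_j|=q_j$.}
\]
This set is non-empty, and $p_0*q\subseteq p*q$ for every subprofile $p_0$ of $p$.

\begin{lem}\label{lem:product}
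If $p$ occurs in $\theta\in S$ and $q$ occurs in $\phi\in S$, then each member of $p*q$ occurs in $\theta\pi\phi$ for some $\pi\in\Sym$. In particular, $p*q\subseteq\PP$.
\end{lem}

\begin{proof}
Take $I$ and $J$ to be the moieties over which $p$ and $q$ occur. The set $J\phi^{-1}$ is colarge, because $X\sm\im\phi$ is small. So some permutation $\pi$ maps each $I_j$ onto $j\phi^{-1}$. Now apply \eqref{eq:fibre}.
\end{proof}

Fix $\alpha\in S$ and $z\in X$ with $z\alpha^{-1}$ large. For a partial map $\psi$ on $X$, define $[\psi]\in\T$ by
\[
x[\psi]=\begin{cases}x\psi\alpha&\text{if }x\in\dom\psi,\\ z&\text{otherwise.}\end{cases}
\]
Note that $\theta[\psi]=[\theta\psi]$ for all $\theta\in\T$. The maps $\alpha_i=[e_i^{-1}]$ satisfy $f_{\alpha_i}=f_\alpha$, and so belong to $S$. Put $U_0=\{1_X,\alpha_1,\alpha_2\}$.

A \emph{piece} is a surjection $\psi$ from a moiety of $X$ onto $X$, and its profile is $(|x\psi^{-1}|)_{x\in X}$. There is a piece with any prescribed profile and any prescribed moiety as its domain.

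\begin{lem}\label{lem:edge}
Let $\psi_1,\psi_2$ be pieces whose domains are disjoint and have colarge union, and whose profiles satisfy $p_1\sqcup p_2\in\PP$. Then $[\psi_1]$ and $[\psi_2]$ belong to $S$ and are $U_0$-neighbours.
\end{lem}

\begin{proof}
Let $p_1\sqcup p_2$ occur in $\gamma\in S$. Multiplying $\gamma$ on the right by a permutation, we arrange that $f_\gamma(xe_i)=|x\psi_i^{-1}|$ for $x\in X$ and $i=1,2$. The set $(A_1\cup A_2)\gamma^{-1}$ is colarge. So, multiplying on the left by a permutation, we arrange that $(xe_i)\gamma^{-1}=x\psi_i^{-1}$. Then $\gamma e_i^{-1}=\psi_i$, and hence $\gamma\alpha_i=[\psi_i]$.
\end{proof}

All our remaining upper bounds for monoids come from the next proposition. Given a finite set $\WW$ of profiles, call a profile $q$ \emph{linked} if $w\sqcup q\in\PP$ for some $w\in\WW$.

\begin{prop}\label{prop:upper}
Let $n\ge0$, and let $\WW$ be a finite set of profiles. Suppose that for all $p,p'\in\PP$ there are linked profiles $q,q'$ and profiles $r_0,\dots,r_n$ such that
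\[
r_0\in p*q,\qquad r_n\in p'*q',\qquad r_{j-1}\sqcup r_j\in\PP\quad(1\le j\le n).
\]
Then $D_l(S)\le n+4$.
\end{prop}

\begin{proof}
We may discard those $w\in\WW$ for which no $q$ satisfies $w\sqcup q\in\PP$. For $w\in\WW$ and $i\in\{1,2\}$, fix a piece $\rho_{w,i}$ with profile $w$ and domain $A_i$. Let $U$ consist of $U_0$ and the maps $[\rho_{w,i}]$, which lie in $S$ by Lemma \ref{lem:edge}.

Let $\theta,\phi\in S$. Let $p$ and $p'$ be the restrictions of $f_\theta$ to $A_3\cap\im\theta$ and of $f_\phi$ to $A_3\cap\im\phi$, and take $q,q',r_0,\dots,r_n$ as in the hypothesis. Since $A_1\theta^{-1}$ is colarge, we can choose $i\in\{1,2\}$ such that
\[
C=X\sm(A_1\theta^{-1}\cup A_i\phi^{-1})
\]
is large. Partition $C$ into large sets $C_0,\dots,C_{n+1}$. For $j\le n$, let $\psi_j$ be a piece with profile $r_j$ and domain $C_j$. By Lemma \ref{lem:edge}, $d_U([\psi_0],[\psi_n])\le n$, provided that $[\psi_0]\in S$ when $n=0$. We show that $[\psi_0]\in S$ and $d_U(\theta,[\psi_0])\le2$. The same argument, with $A_i$ in place of $A_1$, gives $d_U(\phi,[\psi_n])\le2$.

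As $r_0\in p*q$, there is a piece $\sigma$ with profile $q$ and domain inside $A_3$ such that $|x(\theta\sigma)^{-1}|=|x\psi_0^{-1}|$ for all $x$. Each of $\dom\psi_0$ and $\dom\theta\sigma$ is disjoint from $A_1\theta^{-1}$, and has colarge union with it. So there is $\tau\in\Sym$ that fixes $A_1\theta^{-1}$ pointwise and satisfies $\tau\theta\sigma=\psi_0$. Choose $w\in\WW$ with $w\sqcup q\in\PP$, and let $\rho=\rho_{w,1}$. Then $\tau\theta\rho=\theta\rho$, and $[\rho]$ and $[\sigma]$ are neighbours in $S$ by Lemma \ref{lem:edge}. Therefore
\[
\theta,\quad\theta[\rho]=\tau\theta[\rho],\quad\tau\theta[\sigma]=[\psi_0]
\]
is a path of length $2$.
\end{proof}

Let $\equiv$ be the least equivalence relation on $S$ that relates two maps whenever some profile occurs in both.

\begin{lem}\label{lem:equiv}
The relation $\equiv$ is a two-sided congruence, and is contained in the left congruence $\sim$ generated by $U_0\times U_0$.
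\end{lem}

\begin{proof}
If $B_1$ and $B_2$ are disjoint moieties with colarge union, then their pointwise stabilisers generate $\Sym$; this is a special case of \cite[Lemma 2.3]{MN}. We apply it to $B_i=A_i\phi^{-1}$, where $\phi\in S$.

Suppose that $\pi\in\Sym$ fixes $B_i$ pointwise, and let $\theta\in S$. Then $\theta\pi\phi$ and $\theta\phi$ have the same fibres over $A_i$. So $\theta\pi\phi\equiv\theta\phi$, and also $\theta\pi\phi\sim\theta\pi\phi\alpha_i=\theta\phi\alpha_i\sim\theta\phi$. Since $\theta$ is arbitrary, induction gives
\begin{equation}\label{eq:insert}
\theta\pi\phi\equiv\theta\phi\quad\text{and}\quad\theta\pi\phi\sim\theta\phi\qquad\text{for all }\theta,\phi\in S,\ \pi\in\Sym.
\end{equation}

Now suppose that some profile occurs in both $\theta$ and $\theta'$. Lemma \ref{lem:product} and \eqref{eq:insert} give $\theta\phi\equiv\theta'\phi$ and $\phi\theta\equiv\phi\theta'$ for all $\phi\in S$. So $\equiv$ is a congruence. Multiplying $\theta$ and $\theta'$ on either side by permutations does not change their $\sim$-classes, by \eqref{eq:insert}. In this way we can give them the same fibres over $A_1$, and then $\theta\sim\theta\alpha_1=\theta'\alpha_1\sim\theta'$.
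\end{proof}

\subsection{The bounds 4 and 5}

Let
\[
\Omega=\{\nu\ge1: k(\theta,\nu)=\kappa\text{ for some }\theta\in S\}.
\]
This is an initial segment of the non-zero cardinals, and Lemma \ref{lem:product} shows that it is closed under multiplication. Considering the least non-zero cardinal outside $\Omega$, we see that $f_\theta\in\Omega$ a.e.\ for every $\theta\in S$. Call $\theta\in S$ \emph{cofinal} if $k(\theta,\nu)=\kappa$ for all $\nu\in\Omega$. Similarly, call a profile cofinal if it has $\kappa$ entries $\ge\nu$ for each $\nu\in\Omega$. If $\theta$ is not cofinal, then $f_\theta$ is bounded a.e.\ by a member of $\Omega$.

We write $q\ge\nu$ if all entries of $q$ are at least $\nu$, and similarly $q\le\nu$. The key condition is the following.
\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\text{There is a profile $w$ such that, for every $\nu\in\Omega$,}\\
\text{some profile $q\ge\nu$ satisfies $w\sqcup q\in\PP$.}
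\end{gathered}
\end{equation}

\begin{lem}\label{lem:star}
If $S$ has a cofinal element, or if $D_l(S)<\infty$, then \eqref{star} holds.
\end{lem}

\begin{proof}
If $\theta$ is cofinal, partition $\im\theta$ into three large sets. The restriction of $f_\theta$ to one of them is cofinal. So there is $w\sqcup t\in\PP$ with $t$ cofinal, which gives \eqref{star}.

Now suppose that \eqref{star} fails, so that no element is cofinal. We claim that for each $\mu\in\Omega$ there is $\nu\in\Omega$ such that $f_\gamma\le\nu$ a.e.\ whenever $\gamma\in S$ has $\kappa$ non-empty fibres of size at most $\mu$.

If not, then for some $\mu\in\Omega$ and every $\nu\in\Omega$ there is $p_\nu\sqcup q_\nu\in\PP$ with $p_\nu\le\mu$ and $q_\nu\ge\nu$. If $\mu$ is finite, we may take each $p_\nu$ to be constant. One of the finitely many constants is used for cofinally many $\nu$, and this gives \eqref{star}. If $\mu$ is infinite, fix $w\sqcup w'\in\PP$ with $w\ge\mu$. Then $w\in p_\nu*w$. So any $q\in q_\nu*w'$ satisfies $q\ge\nu$ and
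\[
w\sqcup q\in(p_\nu\sqcup q_\nu)*(w\sqcup w')\subseteq\PP,
\]
which again gives \eqref{star}. This proves the claim.

Given $U$, choose $\lambda\in\Omega$ with $f_u\le\lambda$ a.e.\ for all $u\in U$. Suppose that $f_{\gamma u}\le\mu$ a.e., where $\mu\in\Omega$. By \eqref{eq:fibre}, $\gamma$ has $\kappa$ non-empty fibres of size at most $\mu$. So $f_\gamma\le\nu$ a.e., with $\nu$ as in the claim, and $f_{\gamma v}\le\nu\lambda$ a.e.\ for all $v\in U$. By induction, for each $n$ there is $\mu_n\in\Omega$ such that $d_U(1_X,\theta)\le n$ implies $f_\theta\le\mu_n$ a.e. If this covered all $\theta\in S$, then $\mu_n$ would be the largest member of $\Omega$, and some element would be cofinal. So no $U$ gives finite diameter.
\end{proof}

\begin{prop}\label{prop:infinite}
If \eqref{star} holds and $\aleph_0\in\Omega$, then $D_l(S)=4$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lower}, it suffices to verify the hypothesis of Proposition \ref{prop:upper} with $n=0$. We use the fact that the sum of infinitely many non-zero cardinals is the product of their number and their supremum. Let $p,p'\in\PP$.

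Suppose that no element is cofinal, and let $\WW=\{w\}$ with $w$ as in \eqref{star}. Some infinite $\nu\in\Omega$ bounds almost all entries of $p$ and $p'$. There is a linked profile $q\ge\nu$, and $q$ belongs to both $p*q$ and $p'*q$.

Suppose instead that some element is cofinal. As in the previous proof, fix $w\sqcup t\in\PP$ with $t$ cofinal. Since $\aleph_0\in\Omega$, we may delete the finite entries of $t$. Write $t=(t_\xi)_{\xi<\kappa}$, and let $\WW$ consist of one member of $w*w$. By Lemma \ref{lem:product}, every member of $t*t$ is linked.

Choose $s\in p*t$ and $s'\in p'*t$. These profiles are cofinal, and almost all their entries lie in $\Omega$. As $|\Omega|\le\kappa$, there are pairwise disjoint large sets $K_\xi$ ($\xi<\kappa$) of indices such that each set $\{s_j:j\in K_\xi\}$ is a cofinal subset of $\Omega$. Choose sets $K'_\xi$ for $s'$ in the same way.

For each $\xi$, start with subsets of $K_\xi$ and $K'_\xi$ of size $t_\xi$, and enlarge them alternately $\omega$ times. We obtain $I_\xi\subseteq K_\xi$ and $I'_\xi\subseteq K'_\xi$ of size $t_\xi$ such that each $s_j$ with $j\in I_\xi$ is at most some $s'_l$ with $l\in I'_\xi$, and vice versa. Hence
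\[
r_\xi:=\sum_{j\in I_\xi}s_j=\sum_{l\in I'_\xi}s'_l.
\]
Each $s_j$ is a sum of $t_j$ entries of $p$, over disjoint sets of indices. So $r=(r_\xi)$ belongs to $p*q$, where $q=(\sum_{j\in I_\xi}t_j)_{\xi<\kappa}\in t*t$. Likewise $r\in p'*q'$ for some $q'\in t*t$.
\end{proof}

If $\aleph_0\notin\Omega$, the problem becomes arithmetical. For non-empty $E,F\subseteq\N$, let
\[
E*F=\{a_1+\dots+a_n: n\in F,\ a_1,\dots,a_n\in E\}.
\]
Iterated products are read from left to right. Note that $an\in E*F$ for $a\in E$ and $n\in F$. Let $\Delta(E)$ be the subgroup of $\Z$ generated by $E-E$, and let $\aff(E)$ be the coset $E+\Delta(E)$.

\begin{lem}\label{lem:arith}
Let $E,F\subseteq\N$ be non-empty.
\begin{enumerate}
\item If $x\in\aff(E)$ and $y\in\aff(F)$, then $xy+\Delta(E)\subseteq\aff(E*F)$.
\item Let $a\in\N$, let $B\subseteq\N$ be infinite, and let $x,x'\in\aff(E)\cap\N$. Then there are $b_1,b_2,b_3\in B$ such that, with $m=b_1ab_3$,
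\[
xm,\ x'm\in E*\{a,b_1\}*\{a,b_2\}*\{a,b_3\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $e\in E$ and $n\in F$. Varying one summand of $ne$, or the number of summands, shows that $\Delta(E*F)\supseteq\Delta(E)+e\Delta(F)$. Now use $xy-ne=(x-e)y+e(y-n)$.

(2) We first prove the standard fact that if $y\in\aff(F)$ lies strictly between two elements of $F$, then $ny\in F*\{n\}$ for all sufficiently large $n$. Write $y=\sum k_ia_i$, with finitely many $a_i\in F$ and integers $k_i$ of sum $1$. Allowing zero coefficients, assume that there are $a_i$ on both sides of $y$. Then there are integers $l_i>|k_i|$ with $\sum l_i(a_i-y)=0$. So the consecutive integers $\sum l_i$ and $\sum(l_i+k_i)$ are admissible values of $n$. The admissible values are closed under addition, and so include all sufficiently large integers.

Now fix $e\in E$, and choose $b_1>ea$ and $b_2>a\max(x,x')$ in $B$. Let $F=E*\{a,b_1\}*\{a,b_2\}$. The numbers $xb_1a$ and $x'b_1a$ belong to $\aff(F)$ by (1). They lie strictly between the elements $ea^2$ and $eb_1b_2$ of $F$. So any sufficiently large $b_3\in B$ will do.
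\end{proof}

We connect this with profiles as follows. Fix a countable family of infinite cardinals $\kappa_j$ with sum $\kappa$. For a family $E=(E_j)$ of non-empty subsets of $\N$, let $\langle E\rangle$ be the profile that has $\kappa_j$ entries equal to $n$ for each pair $(j,n)$ with $n\in E_j$. Call $E$ a \emph{face} if $\langle E\rangle\in\PP$. Then
\begin{equation}\label{eq:face}
\text{if $E$ and $F$ are faces, so is $E*F=(E_j*F_j)$.}
\end{equation}
Indeed, write each member of $E_j*F_j$ as a sum of $n\in F_j$ members of $E_j$. To produce it $\kappa_j$ times requires $\kappa_j$ copies of $n$ and of each summand. Since $\aleph_0\kappa_j=\kappa_j$, all these copies can be chosen disjointly. So $\langle E*F\rangle\in\langle E\rangle*q$ for a subprofile $q$ of $\langle F\rangle$, and Lemma \ref{lem:product} applies.

\begin{prop}\label{prop:constant}
Suppose that \eqref{star} holds, that $\aleph_0\notin\Omega$, and that every member of $\PP$ has a constant subprofile. Then $D_l(S)=4$.
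\end{prop}

\begin{proof}
Again we apply Proposition \ref{prop:upper} with $n=0$. Take the family $(\kappa_j)$ to consist of $\kappa$ alone, so that faces are subsets of $\N$. Write $\langle c\rangle$ for the constant profile with entry $c$. The set $M=\{c\in\N:\langle c\rangle\in\PP\}$ is a multiplicative monoid. If $\Omega=\{1\}$, take $\WW=\{\langle1\rangle\}$ and $q=q'=r_0=\langle1\rangle$.

Otherwise $\Omega=\N$. Passing to constant subprofiles in \eqref{star}, we find $a\in M$ and an infinite set $B$ such that $\{a,b\}$ is a face for each $b\in B$. Fix $b_0\in B$ with $d=b_0-a>0$. Choose one element of $M$ in each residue class modulo $d$ that meets $M$. Let $R$ be the set of these elements, and $N$ their product. Put
\[
Y=\{aN/x:x\in R\}\subseteq M,\qquad E=\{a,b_0\}*\{N\},\qquad\WW=\{\langle a^4Ny\rangle:y\in Y\}.
\]
Then $E$ is a face with $\aff(E)=aN+d\Z$. So for each $c\in M$ there is $y\in Y$ with $cy\in\aff(E)$.

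Let $p,p'\in\PP$ have subprofiles $\langle c\rangle$ and $\langle c'\rangle$, and choose $y,y'\in Y$ with $cy,c'y'\in\aff(E)$. By Lemma \ref{lem:arith}(2) and \eqref{eq:face}, there are $m\in\N$ and a face $F$ containing $cym$, $c'y'm$ and $a^4N$. The face $F*\{y\}$ shows that $q=\langle c'y'my\rangle$ is linked. The face $F*\{y'\}$ shows that $q'=\langle cymy'\rangle$ is linked. Finally, $\langle cc'yy'm\rangle$ belongs to both $p*q$ and $p'*q'$.
\end{proof}

If $\cf\kappa>\aleph_0$, then a profile with almost all entries finite has a constant subprofile. So Lemma \ref{lem:star} and Propositions \ref{prop:infinite} and \ref{prop:constant} give:

\begin{thm}\label{thm:four}
If $\cf\kappa>\aleph_0$ and $S$ satisfies \eqref{dag}, then the following are equivalent:
\begin{enumerate}
\item $D_l(S)<\infty$;
\item $D_l(S)=4$;
\item $S$ satisfies \eqref{star}.
\end{enumerate}
\end{thm}

For the other uncountable cardinals, one further step may be needed.

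\begin{thm}\label{thm:five}
If $\kappa$ is uncountable, $S$ satisfies \eqref{dag} and $D_l(S)<\infty$, then $D_l(S)\le5$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:star} and Propositions \ref{prop:infinite} and \ref{prop:constant}, we may assume that $\aleph_0\notin\Omega$ and that some $t\in\PP$ has no constant subprofile. Then $\cf\kappa=\aleph_0$. Define faces using uncountable regular cardinals $\kappa_1<\kappa_2<\cdots$ with supremum $\kappa$. We multiply sequences $x\in\N^\N$ pointwise, and identify $x$ with the family $(\{x_j\})$. By \eqref{eq:face}, the sequences that are faces form a commutative monoid $M$.

For $p\in\PP$, let $V_j(p)$ be the set of positive integers appearing at least $\kappa_j$ times in $p$. For $\theta\in S$, define $V_j(\theta)$ in the same way from $f_\theta$. These sets are non-empty, and the families $V(p)=(V_j(p))$ and $V(\theta)=(V_j(\theta))$ are faces. For all sufficiently large $j$, fewer than $\kappa_j$ points $x$ satisfy $f_\theta(x)\notin V_j(\theta)$. So \eqref{eq:fibre} gives, for any $\gamma,u\in S$,
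\begin{equation}\label{eq:V}
V_j(\gamma u)\subseteq V_j(\gamma)*V_j(u)\qquad\text{for all sufficiently large $j$.}
\end{equation}

For $x,y\in M$, write $x\approx y$ if there is a face $E$ with $x_j,y_j\in\aff(E_j)$ for all sufficiently large $j$. This relation is reflexive and symmetric. By Lemma \ref{lem:arith}(1) and \eqref{eq:face},
\begin{align}
x\approx y\text{ and }x'\approx y'\ &\Rightarrow\ xx'\approx yy',\label{eq:mult}\\
x\approx y\text{ and }y\approx y'\ &\Rightarrow\ x^2\approx xy'.\label{eq:trans}
\end{align}
For \eqref{eq:trans}, use the product of the two witnessing faces and the identity $x_j^2=x_jy_j+x_j(x_j-y_j)$.

Call $N\subseteq M$ \emph{tame} if there is a finite set $Y\subseteq M$ such that each $x\in N$ satisfies $g\approx hx$ for some $g,h\in Y$. Finite unions of tame sets are tame. If $N$ is tame and $y\in M$, then $Ny$ and $\{x\in M:xy\in N\}$ are tame. So is $\{x'\in M:x'\approx x\text{ for some }x\in N\}$, because $g\approx hx\approx hx'$ implies $g^2\approx ghx'$.

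For each $\theta\in S$ choose $\overline\theta\in M$ with $\overline\theta_j\in V_j(\theta)$ for all $j$. By \eqref{eq:V}, $\overline{\gamma u}\approx\overline\gamma\,\overline u$. Thus the operations just listed lead from $\overline{\gamma u}$ to $\overline{\gamma v}$, by way of $\overline\gamma\,\overline u$, $\overline\gamma$ and $\overline\gamma\,\overline v$. By induction, $\{\overline\theta:d_U(1_X,\theta)\le n\}$ is tame for every $U$ and $n$. As $D_l(S)<\infty$, the set $\{\overline\theta:\theta\in S\}$ is tame. If $c\in M$ and $\langle c\rangle$ occurs in $\theta$, then $c\approx\overline\theta$. Hence $M$ itself is tame. Moreover, $g\approx hc$ and $g'\approx h'c'$ imply $chg'\approx c'h'g$, by \eqref{eq:mult}. So there is a finite set $Y\subseteq M$ such that
\begin{equation}\label{eq:Y}
\text{for all $c,c'\in M$ there are $y,y'\in Y$ with $cy\approx c'y'$.}
\end{equation}

Let $T=V(t)$. Each $T_j$ is infinite, since $t$ has no constant subprofile. Fix $a\in M$ with $a_j\in T_j$ for all $j$, and put $\WW=\{\langle a^3y\rangle:y\in Y\}$. We verify the hypothesis of Proposition \ref{prop:upper} with $n=1$.

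Let $p,p'\in\PP$. Choose $c_j\in V_j(p)$ and $c'_j\in V_j(p')$, so that $\langle c\rangle$ and $\langle c'\rangle$ are subprofiles of $p$ and $p'$. Take $y,y'$ as in \eqref{eq:Y}, witnessed by a face $E$ for $j\ge j_0$. For each $j\ge j_0$, Lemma \ref{lem:arith}(2) gives $m_j\in T_j*T_j*T_j$ with
\[
c_jy_jm_j,\ c'_jy'_jm_j\in E_j*T_j*T_j*T_j.
\]
Let $q,q',r_0,r_1$ be the profiles having, for each $j\ge j_0$, $\kappa_j$ entries equal to
\[
y_jm_j,\qquad y'_jm_j,\qquad c_jy_jm_j,\qquad c'_jy'_jm_j,
\]
respectively. Then $\langle a^3y\rangle\sqcup q$ is a subprofile of $\langle T*T*T*y\rangle$. So $q$ is linked, and likewise $q'$. Also $r_0\in p*q$ and $r_1\in p'*q'$. Finally, $r_0\sqcup r_1$ is a subprofile of $\langle E*T*T*T\rangle\in\PP$.
\end{proof}

\subsection{Finite generation}

We return to an arbitrary monoid $S$ with $\Sym\le S\le\T$, and write $S^{\rm ab}$ for its largest commutative quotient.

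\begin{thm}\label{thm:fg}
Let $X$ be uncountable. Then $\omega_S^l$ is finitely generated if and only if $S\not\subseteq\HH$ and the universal congruence on $S^{\rm ab}$ is finitely generated.
\end{thm}

\begin{proof}
Necessity follows from \cite[Theorem 4.4]{E} and the fact that finite generation of the universal left congruence passes to quotients.

For sufficiency, we may assume \eqref{dag}, by Proposition \ref{prop:small}. Suppose that some $\theta\in S$ has $k(\theta,\mu)=\kappa$ for all $\mu<\kappa$. Then $\aleph_0\in\Omega$, and either $\theta$ is cofinal or $\kappa\in\Omega$. In both cases $S$ has a cofinal element, so $D_l(S)=4$ by Lemma \ref{lem:star} and Proposition \ref{prop:infinite}.

Otherwise, we show that $S/{\equiv}$ is commutative. Given $\theta,\phi\in S$, choose an infinite cardinal $\mu<\kappa$ and profiles $p,q\le\mu$ occurring in $\theta$ and $\phi$. These profiles have at most $\mu$ distinct entries, so every large set of indices contains $\mu$ indices with equal entries. By recursion, choose pairwise disjoint sets of $\mu$ indices, one for each $\xi<\kappa$, on which $p$ has a constant value $a_\xi$. Obtain $b_\xi$ from $q$ in the same way. Then $(a_\xi b_\xi)_{\xi<\kappa}$ belongs to both $p*(b_\xi)_{\xi<\kappa}$ and $q*(a_\xi)_{\xi<\kappa}$. So $\theta\phi\equiv\phi\theta$, by Lemma \ref{lem:product} and \eqref{eq:insert}.

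Thus $S/{\equiv}$ is a quotient of $S^{\rm ab}$, and its universal congruence is generated by finitely many pairs. By Lemma \ref{lem:equiv}, representatives of these pairs, together with $U_0\times U_0$, generate $\omega_S^l$.
\end{proof}

\section{Monoids of Surjections}\label{sec:surj}

It remains to realise the left diameters not excluded by Section \ref{sec:left}. The monoids constructed in Propositions \ref{prop:ex4}, \ref{prop:ex5} and \ref{prop:exn} lie between $\Sym$ and $\Surj$ and satisfy \eqref{dag}. Almost all fibres of each of their elements are finite, so they are disjoint from $\DBL$.

\begin{prop}\label{prop:ex4}
The monoid of surjections $\theta$ with $f_\theta=1$ a.e.\ has left diameter $4$. The monoid of surjections $\theta$ with $f_\theta=2^{n(\theta)}$ a.e., for some integer $n(\theta)\ge0$, has a finitely generated universal left congruence and left diameter $\infty$.
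\end{prop}

\begin{proof}
For the first monoid $\Omega=\{1\}$, and Proposition \ref{prop:constant} applies. For the second, let $\delta$ have all fibres of size $2$. Then $\theta\equiv\delta^{n(\theta)}$, so $U_0\cup\{\delta\}$ gives a connected graph by Lemma \ref{lem:equiv}. Since $n(\gamma u)-n(\gamma v)=n(u)-n(v)$, and $n$ is unbounded, no finite $U$ gives finite diameter.
\end{proof}

For surjections $\theta$ and $\phi$, equation \eqref{eq:fibre} gives
\begin{equation}\label{eq:min}
\min f_{\theta\phi}\ge\max(\min f_\theta,\min f_\phi),
\end{equation}
and shows that $\theta\phi$ has a large fibre if either factor has one. Our lower bounds rest on the next lemma, which forces a path to waste two steps at each end.

\begin{lem}\label{lem:waste}
Let $\Sym\le S\le\Surj$. Suppose that every element of $S$ has a finite fibre, and that every element of $S\sm\Sym$ has a large fibre. Let $U\subseteq S$ be finite with $1_X\in U$, and let $K\in\N$ satisfy $\min f_u\le K$ for all $u\in U$. Let $h:S\to\Z$ be such that, for all $\gamma\in S$ and $u,v\in U$,
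\[
|h(\gamma u)-h(\gamma v)|\le1,\qquad\text{and}\qquad h(\gamma u)=h(\gamma v)\ \text{ if }\min f_\gamma\le K.
\]
Then there is a finite set $F\subseteq X$ such that
\[
d_U(1_X,\theta)\ge h(\theta)-h(1_X)+4
\]
whenever $\theta\in S$ satisfies $f_\theta=1$ on $F$ and $h(\theta)>h(1_X)$.
\end{lem}

\begin{proof}
For each $u\in U\sm\Sym$, put into $F$ a point over which $u$ has a large fibre. For each $u\in U\cap\Sym$ and $v\in U$, put into $F$ all points of one smallest fibre of $u^{-1}v$. This fibre has size at most $K$.

Suppose that $f_\theta=1$ on $F$. If $\theta=\gamma u$ with $u\in U$, then $f_\theta\ge f_u$, which forces $u\in\Sym$. So each neighbour $\psi$ of $\theta$ has the form $\theta u^{-1}v$, and hence $\min f_\psi\le K$. The same holds for each neighbour of $1_X$. By \eqref{eq:min}, $h$ does not change along any edge incident with such a $\psi$. So $h$ does not change in the first two or the last two steps of a path from $1_X$ to $\theta$, and it changes by at most $1$ in each other step.
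\end{proof}

\begin{prop}\label{prop:ex5}
If $\cf\kappa=\aleph_0$, then some monoid between $\Sym$ and $\Surj$ has left diameter $5$.
\end{prop}

\begin{proof}
Let $S$ consist of $\Sym$ and all surjections $\theta$ such that:
\begin{enumerate}
\item[(a)] some fibre of $\theta$ is large, and almost all are finite;
\item[(b)] for each prime $\ell>\min f_\theta$, the function $f_\theta$ is a.e.\ constant modulo $\ell$;
\item[(c)] for all but finitely many primes $\ell$, it is a.e.\ congruent to $1$ modulo $\ell$.
\end{enumerate}
The exceptional sets may depend on $\ell$. If $f_\theta$ and $f_\phi$ are a.e.\ congruent to $a$ and $b$ modulo $\ell$, then $f_{\theta\phi}$ is a.e.\ congruent to $ab$. Together with \eqref{eq:min}, this shows that $S$ is a monoid. Partition $X$ into small sets $X_1,X_2,\dots$.

For the upper bound, take a surjection with one large fibre and with all other fibres over $X_j$ of size $j!+1$. It belongs to $S$. Fix a profile $w\sqcup t$ occurring in it, and let $\WW=\{w\}$. Given $p,p'\in\PP$, choose $N\in\N$ such that, for each prime $\ell>N$, almost all entries of $p$ and $p'$ are $1$ modulo $\ell$. Delete from $t$ the small set of entries less than $N$, obtaining a linked profile $q$. Take any $r_0\in p*q$ and $r_1\in p'*q$. All entries of $r=r_0\sqcup r_1$ are at least $N$. For each prime $\ell>N$, almost all of them are finite and congruent to $1$ modulo $\ell$. So a surjection whose fibre sizes form two copies of $r$ and one further entry $\kappa$ belongs to $S$. Hence $r\in\PP$, and $D_l(S)\le5$ by Proposition \ref{prop:upper}.

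For the lower bound, let $U$ and $K$ be as in Lemma \ref{lem:waste}. Choose a prime $\ell>K$ such that each $f_u$ ($u\in U$) is a.e.\ congruent to $1$ modulo $\ell$. Put $h(\psi)=0$ if $f_\psi$ is a.e.\ congruent to $1$ modulo $\ell$, and $h(\psi)=1$ otherwise. If $\min f_\gamma\le K$, then (b) gives $h(\gamma u)=h(\gamma)$ for all $u\in U$. So the lemma applies, and yields a finite set $F$.

Choose $n_j\in\N$ divisible by $\ell$ and congruent to $1$ modulo every other prime up to $j$. Let $\theta$ have singleton fibres over $F$, one large fibre, and all other fibres over $X_j$ of size $n_j$. Then $\theta\in S$ and $h(\theta)=1$. Thus $d_U(1_X,\theta)\ge5$.
\end{proof}

The proof of Theorem \ref{thm:five} relied on fibre sizes being repeated infinitely often. On a countable set they need not be repeated at all, and this lets us build a graph into the monoid.

\begin{prop}\label{prop:exn}
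If $X$ is countable and $n\in\N$, then some monoid between $\Sym$ and $\Surj$ has left diameter $n+4$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the finitely supported functions $\N\to\{0,\dots,n\}$, two being adjacent if they differ by at most $1$ in every coordinate. It has diameter $n$, and each non-empty finite set of vertices is at distance $n$ from some vertex. Relabel the vertices by $\N$, and call them \emph{colours}. Assign a colour to each position in the binary expansion of integers, using every colour infinitely often. The colour of a positive integer is that of the position of its leading digit.

Call a profile \emph{sparse} if its entries are finite and, for each binary position, at most one of its entries has digit $1$ there. Call a surjection $\theta$ \emph{sparse} if the restriction of $f_\theta$ to some cofinite set is a sparse profile with finitely many colours. In that case, let $\col(\theta)$ be the set of colours that appear infinitely often. Call $\theta$ \emph{plain} if $f_\theta=1$ a.e., and then put $\col(\theta)=\emptyset$.

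Let each of $\gamma$ and $\phi$ be plain or sparse. No carries occur when entries of a sparse profile are added, so \eqref{eq:fibre} gives:
\begin{enumerate}
\item[(i)] if $\gamma$ is plain, then $f_{\gamma\phi}=f_\phi$ a.e.;
\item[(ii)] if $\gamma$ is sparse, then $\gamma\phi$ is sparse and $\emptyset\ne\col(\gamma\phi)\subseteq\col(\gamma)$.
\end{enumerate}
Let $S$ consist of $\Sym$ and all plain or sparse surjections $\theta$ with an infinite fibre such that either $|\col(\theta)|\le1$, or $\col(\theta)$ is an edge $\{a,b\}$ of $\Gamma$ with $a,b\le\min f_\theta$. By (i), (ii) and \eqref{eq:min}, $S$ is a monoid.

For the upper bound, fix a profile $w\sqcup t$ occurring in a sparse element of $S$, and let $\WW=\{w\}$. Let $p,p'\in\PP$. By Lemma \ref{lem:product}, (i) and (ii), every member of $p*t$ or $p'*t$ occurs in a sparse map. Choose one member of each, and take sparse subprofiles $s_0$ and $s_n$ of them, each having a single colour. Join these colours by a walk $a_0,\dots,a_n$ in $\Gamma$, in which consecutive terms may be equal. For $0<j<n$, let $s_j$ be any sparse profile of colour $a_j$.

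Only finitely many entries of each $s_j$ have a digit $1$ in a given finite set of positions. So, selecting entries from the $s_j$ in rotation, we may pass to subprofiles such that $s_0\sqcup\dots\sqcup s_n$ is sparse and has all entries at least $\max_ja_j$. Then a surjection whose fibre sizes form $s_{j-1}\sqcup s_j$ and one further entry $\aleph_0$ belongs to $S$. Let $r_j$ be the restriction of $s_j$ to a moiety of its index set, so that $r_{j-1}\sqcup r_j\in\PP$. We have $r_0\in p*q$ and $r_n\in p'*q'$ for subprofiles $q,q'$ of $t$, and these are linked. Hence $D_l(S)\le n+4$ by Proposition \ref{prop:upper}.

For the lower bound, let $U$ be given. Choose $K\in\N$ such that $\min f_u\le K$ and $\col(u)\subseteq\{1,\dots,K\}$ for all $u\in U$. For sparse $\psi\in S$, let $h(\psi)$ be the distance in $\Gamma$ between the sets $\col(\psi)$ and $\{1,\dots,K\}$. For plain $\psi$, let $h(\psi)=0$.

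Let $\gamma\in S$ and $u,v\in U$. If $\gamma$ is plain, then $h(\gamma u)=h(\gamma v)=0$ by (i). If $\gamma$ is sparse, then $|h(\gamma u)-h(\gamma v)|\le1$ by (ii). If in addition $\min f_\gamma\le K$, then $\col(\gamma)$ is a singleton or lies in $\{1,\dots,K\}$, and so $h(\gamma u)=h(\gamma v)$. Thus Lemma \ref{lem:waste} applies, and yields a finite set $F$.

Choose a colour $a$ at distance $n$ from $\{1,\dots,K\}$. There is a sparse $\theta\in S$ with $\col(\theta)=\{a\}$ and $f_\theta=1$ on $F$, and it satisfies $d_U(1_X,\theta)\ge n+4$.
\end{proof}

We can now state the classification.

\begin{thm}\label{thm:main}
Let $X$ be an infinite set. As $S$ ranges over the monoids with $\Sym\le S\le\T$ for which $\omega_S^l$ is finitely generated, the set of values of $D_l(S)$ is:
\begin{enumerate}
\item $\{1,2,4,\infty\}$ if $\cf|X|>\aleph_0$;
\item $\{1,2,4,5,\infty\}$ if $\cf|X|=\aleph_0<|X|$;
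\item $(\N\sm\{3\})\cup\{\infty\}$ if $|X|=\aleph_0$.
\end{enumerate}
The value $1$ is taken only by $\T$, and the value $2$ exactly by the other monoids that contain a constant map. Every other listed value is taken by a submonoid of $\Surj$ disjoint from $\DBL$.
\end{thm}

\begin{proof}
Proposition \ref{prop:small} deals with the monoids containing a constant map. These include a proper submonoid of $\T$, namely that formed by the permutations and the constant maps. The remaining monoids satisfy \eqref{dag}. For them, Proposition \ref{prop:lower} and Theorems \ref{thm:four} and \ref{thm:five} exclude $1$, $2$ and all unlisted values. Propositions \ref{prop:ex4}, \ref{prop:ex5} and \ref{prop:exn} supply the examples.
\end{proof}

\begin{rem}\label{rem:op}
Proposition \ref{prop:ex4} answers \cite[Open Problem 4.19]{E}. Open Problem 4.15 of \cite{E} concerns a subsemigroup $L$ of $\Surj$, not necessarily a monoid, with $\omega_L^l$ finitely generated. It asks whether the left diameter (printed there as $D_r$) must be at least $4$ if $L\sm\DBL$ contains a finitely transitive subsemigroup, meaning one in which every finite partial bijection has an extension. The answer is again no.

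Fix $z\in A_3$, and let $L$ be the semigroup of surjections $\theta$ with $z\theta^{-1}$ large and $f_\theta=1$ a.e. It is disjoint from $\DBL$, and it is finitely transitive because $\Sym L\subseteq L$. The sets $B_\theta=X\sm z\theta^{-1}$ ($\theta\in L$) are exactly the moieties of $X$. For $i=1,2$, let $\beta_i\in L$ map $A_i$ bijectively onto $X\sm\{z\}$, and all other points to $z$.

Suppose that $B_\theta$ and $B_\phi$ are disjoint, with colarge union. Define $\gamma\in L$ to be $\theta(\beta_1|_{A_1})^{-1}$ on $B_\theta$ and $\phi(\beta_2|_{A_2})^{-1}$ on $B_\phi$. Let it map the remaining points onto $A_3\cup A_4$, with a large fibre over $z$ and singleton fibres elsewhere. Then $(\theta,\phi)=(\gamma\beta_1,\gamma\beta_2)$.

Given any moieties $B$ and $B'$, choose four pairwise disjoint large sets $C,D\subseteq X\sm B$ and $C',D'\subseteq X\sm B'$. Consecutive terms of $B,C,C',B'$ are disjoint, with colarge union. Hence $\omega_L^l$ is generated by $(\beta_1,\beta_2)$, and $D_l(L)\le3$.
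\end{rem}

\begin{thebibliography}{99}

\bibitem{Dandan} Y. Dandan, V. Gould, T. Quinn-Gregson and R.-E. Zenab, Semigroups with finitely generated universal left congruence, \emph{Monatsh. Math.} 190 (2019), 689--724.

\bibitem{chains} J. East, V. Gould, C. Miller and T. Quinn-Gregson, Diameters of endomorphism monoids of chains, arXiv:2408.00416.

\bibitem{E} J. East, V. Gould, C. Miller, T. Quinn-Gregson and N. Ru\v{s}kuc, On the diameter of semigroups of transformations and partitions, \emph{J. London Math. Soc.} 110 (2024), e12944; arXiv:2310.07655.

\bibitem{EMP} J. East, J. D. Mitchell and Y. P\'eresse, Maximal subsemigroups of the semigroup of all mappings on an infinite set, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1911--1944.

\bibitem{GR} P. Gallagher and N. Ru\v{s}kuc, Generation of diagonal acts of some semigroups of transformations and relations, \emph{Bull. Austral. Math. Soc.} 72 (2005), 139--146.

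\bibitem{GMQR} V. Gould, C. Miller, T. Quinn-Gregson and N. Ru\v{s}kuc, On minimal ideals in pseudo-finite semigroups, \emph{Canad. J. Math.} 75 (2023), 2007--2037.

\bibitem{HRH} J. M. Howie, N. Ru\v{s}kuc and P. M. Higgins, On relative ranks of full transformation semigroups, \emph{Comm. Algebra} 26 (1998), 733--748.

\bibitem{MN} H. D. Macpherson and P. M. Neumann, Subgroups of infinite symmetric groups, \emph{J. London Math. Soc.} (2) 42 (1990), 64--84.

\bibitem{Pinsker} M. Pinsker, The number of unary clones containing the permutations on an infinite set, \emph{Acta Sci. Math. (Szeged)} 71 (2005), 461--467.

\bibitem{White} J. T. White, Finitely-generated left ideals in Banach algebras on groups and semigroups, \emph{Studia Math.} 239 (2017), 67--99.

\end{thebibliography}

\end{document}
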